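\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title[Sharp conditions on the damping term]{Sharp conditions on the damping term for a semilinear hyperbolic equation with convex potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract} We study the equation $u''+\gamma(t)u'+Au+f(u)=0$ with a convex potential. R. May proved that all its solutions converge weakly when $\gamma$ is decreasing and $\gamma(t)\geq Kt^{-\alpha}$, provided that $\alpha\leq\frac12$, or that $\alpha<1$ and $\gamma'$ satisfies an extra inequality. We determine exactly which bounds $K_1t^{-\alpha}\leq\gamma(t)\leq K_2t^{-\beta}$, $0\leq\beta\leq\alpha<1$, force convergence for a decreasing $\gamma$. The critical line is $2\alpha=1+\beta$, and on it, for $\beta>0$, the condition is $K_1^2\geq(1-\ln2)(1+\beta)K_2$. The lower bound alone is insufficient for every $\alpha>\frac12$, even for bounded solutions of a scalar equation. For an arbitrary decreasing damping, convergence is governed, up to an absolute constant, by $\gamma(t)^2\int_0^tds/\gamma(s)$. For $\gamma(t)\leq3/t$, it holds if and only if $3/t-\gamma(t)$ is integrable at infinity.

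\noindent\textbf{keywords}: Dissipative hyperbolic equation, vanishing damping, weak convergence, energy decay, convex function.

\noindent\textbf{AMS classification numbers:} 34G20, 35B40, 35L70.

\section{Introduction and statement of results}

Our framework is that of \cite{CF} and \cite{M}. Let $H$ and $V$ be real Hilbert spaces, with dense and continuous embeddings $V\hookrightarrow H\hookrightarrow V'$. We write $|\cdot|$ for the norm of $H$, and $\langle\cdot,\cdot\rangle$ both for its inner product and for the duality between $V'$ and $V$. The operator $A:V\to V'$ is linear, bounded, symmetric and nonnegative, and for some $\lambda_0\geq0$, $\mu_0>0$,
\begin{equation}\label{coer}
\langle Aw,w\rangle+\lambda_0|w|^2\geq\mu_0\|w\|_V^2\qquad(w\in V).
\end{equation}
The map $f:V\to V'$ is the derivative of a convex $C^1$ function $F:V\to\R$. We set $\phi(w)=\frac12\langle Aw,w\rangle+F(w)$ and always suppose that $\arg\min\phi\neq\emptyset$. The damping $\gamma:\R^+\to\R^+$ is only assumed to be bounded and measurable. When we call it decreasing, we mean nonincreasing. We consider the solutions $u\in W^{1,1}_{loc}(\R^+,V)\cap W^{2,1}_{loc}(\R^+,H)$ of
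\begin{equation}
u''(t)+\gamma(t)u'(t)+Au(t)+f(u(t))=0,\quad t\geq0,\tag{E}
\end{equation}
and their energy $\E=\frac12|u'|^2+\phi(u)-\min\phi$. We say that $\gamma$ \emph{has property} (C) if, for all such $H,V,A,F$, every solution of (E) converges weakly in $V$ to a point of $\arg\min\phi$.

Cabot and Frankel \cite{CF} proved that bounded solutions converge when $\gamma$ is decreasing and lies between two positive multiples of $(1+t)^{-\alpha}$, $0<\alpha<1$. They asked whether boundedness is needed. The following answer was given in \cite{M}.

\begin{theorem}[R. May]\label{may}
Let $\gamma\in W^{1,1}_{loc}$ be decreasing, with $\gamma(t)\geq K(1+t)^{-\alpha}$ for some $K>0$ and $\alpha\in[0,1[$. If $\alpha\leq\frac12$, then {\rm(C)} holds and $\E(t)=o(1/t)$. If $\gamma'(t)\leq-\alpha\gamma(t)/(1+t)$ for almost all large $t$, then {\rm(C)} holds and $\E(t)=o(t^{-1-\bar\alpha})$ for all $\bar\alpha<\alpha$.
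\end{theorem}

Balti and May \cite{BM} added a source term under the same hypothesis on $\gamma'$. The other results we know concern the case $V=H$, $A=0$. Attouch and Cabot \cite{AC} introduced the function $\Gamma(t)=\int_t^\infty\exp(-\int_t^s\gamma)\,ds$, and obtained convergence and $\E=o(1/\int_0^t\Gamma)$ when $\limsup\gamma\Gamma<\frac32$. This condition limits the sudden drops of $\gamma$, and it does not follow from the two-sided bounds of \cite{CF}. For $\gamma=K/t$, convergence was proved for $K>3$ in \cite{ACPR,M2}, and for $K=3$ by Jang and Ryu \cite{JR} (see also \cite{BFN}). Very recently Morteza \cite{Mo} found unbounded trajectories in the plane for each $K<3$.

Our first theorem settles the case of power bounds with $\alpha<1$.

\begin{theorem}\label{power}
Let $0\leq\beta\leq\alpha<1$ and $K_1,K_2>0$. Property {\rm(C)} holds for every decreasing $\gamma$ such that
\begin{equation}\label{env}
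K_1t^{-\alpha}\leq\gamma(t)\leq K_2t^{-\beta}\quad\text{for large }t
\end{equation}
if and only if one of the following conditions is satisfied:
\begin{enumerate}
\item[(a)] $2\alpha<1+\beta$;
\item[(b)] $\alpha=\frac12$ and $\beta=0$;
\item[(c)] $2\alpha=1+\beta$, $\beta>0$ and $K_1^2\geq(1-\ln2)(1+\beta)K_2$.
\end{enumerate}
Moreover $\E(t)=o(t^{-1-\beta})$ in cases {\rm(a)} and {\rm(b)}, and $\E(t)=O(t^{-1-\beta})$ in case {\rm(c)}. In case {\rm(a)}, $\gamma$ need not be monotone.
\end{theorem}

The hypothesis on $\gamma'$ in Theorem \ref{may} implies \eqref{env} with $\beta=\alpha$, so that theorem is contained in this one. The case $\beta=\alpha$ answers the question of Cabot and Frankel under their original bounds, with the optimal rate $o(t^{-1-\alpha})$ (see Remark \ref{rate}). The case $\beta=0$ shows that the exponent $\frac12$ in Theorem \ref{may} cannot be increased.

For a general positive decreasing damping, put
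\[
Q(t)=\gamma(t)^2\int_0^t\frac{ds}{\gamma(s)},\qquad q_0=1-\ln2,\qquad q_1=1+\frac{\sqrt3}2 .
\]

\begin{theorem}\label{general}
{\rm(i)} Let $\bar\gamma$ be positive and decreasing on $]0,\infty[$, and let $W(t)=\int_0^tds/\bar\gamma(s)$. If $\gamma\leq\bar\gamma$ and $\gamma^2W\geq q_1$ for large $t$, then {\rm(C)} holds and $\E=O(1/W)$. If moreover $\liminf\gamma^2W>q_1$, then $\E=o(1/W)$. In particular, a positive decreasing $\gamma$ with $\liminf Q>q_1$ has property {\rm(C)}.

{\rm(ii)} If $\gamma$ is positive and decreasing and $\liminf Q<q_0$, then {\rm(E)} has an unbounded solution for $V=H=\ell^2$, $A=0$ and some $F$ with Lipschitz gradient.

{\rm(iii)} For each $q\in[q_0,\frac32[$, there are two decreasing dampings with $\liminf Q=q$, of which exactly one has property {\rm(C)}.
\end{theorem}

Thus $q_0$ is the best constant in (ii), and no single threshold on $\liminf Q$ characterizes (C). We have not found the best constant in (i), which lies between $\frac32$ and $q_1\approx1.87$.

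Convergence can also fail for a bounded solution in dimension one.

\begin{theorem}\label{scalar}
Let $\gamma$ be decreasing, with $\liminf t\gamma(t)>1$ and $\liminf Q=0$. There is a coercive convex function $F:\R\to\R$, with Lipschitz derivative $f$, such that $u''+\gamma u'+f(u)=0$ has a bounded solution with $\liminf u\leq-1$ and $\limsup u\geq1$. Whenever $2\alpha>1+\beta$ in Theorem \ref{power}, some Lipschitz $\gamma$ satisfying \eqref{env} fulfils these hypotheses.
\end{theorem}

This $u$ is also a spatially constant solution of $u_{tt}+\gamma(t)u_t-\Delta u+f(u)=0$ in a bounded domain with Neumann conditions. Our last result locates the transition between \cite{JR} and \cite{Mo}.

\begin{theorem}\label{test}
Assume that $\gamma(t)\leq3/t$ for large $t$. Then {\rm(C)} holds if and only if $\int_1^\infty\big(\frac3t-\gamma(t)\big)dt<\infty$.
\end{theorem}

\section{Proof of the convergence statements}

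We shall use the functions
\[
p(t)=e^{\int_0^t\gamma},\quad P(t)=\int_0^tp,\quad J(t)=\int_t^\infty\frac{ds}{p(s)},\quad\Gamma=pJ,\quad v=\frac Pp .
\]
Note that $v(t)\leq t$. When $J(0)<\infty$ we have
\begin{equation}\label{id}
\Gamma'=\gamma\Gamma-1,\qquad v'=1-\gamma v,\qquad(\Gamma v)'=\Gamma-v .
\end{equation}
If $\gamma$ is positive and decreasing, then
\begin{equation}\label{mono}
v\leq1/\gamma\leq\Gamma\qquad\text{and}\qquad v'\geq0 .
\end{equation}
If $\Theta>0$ is locally absolutely continuous, integration of $(\Theta/p)'$ shows that
\begin{equation}\label{comp}
\gamma\Theta-\Theta'\geq1\ \text{ on }[t_0,\infty[\quad\Longrightarrow\quad J(0)<\infty\ \text{ and }\ \Gamma\leq\Theta\ \text{ on }[t_0,\infty[ .
\end{equation}
Finally, for $u\in W^{2,1}_{loc}$, the function $\xi=u+\Gamma u'$ satisfies
\begin{equation}\label{avg}
\xi'=\Gamma(u''+\gamma u'),\qquad u(t)=\frac{J(t)}{J(t_0)}u(t_0)+J(t)\int_{t_0}^t\xi\,\Big(\frac1J\Big)'ds .
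\end{equation}
So $u(t)$ is an average of $u(t_0)$ and of the values of $\xi$ on $[t_0,t]$. The letter $C$ denotes various positive constants.

All our convergence results come from the next lemma. For $b=0$ and $c=\Gamma^2$, its Lyapunov function is that of \cite{SBC,AC}. The comparison of two minimizers at the end of the proof is the idea of Jang and Ryu \cite{JR}. We add a memory term $I$, which exploits convexity between pairs of points of the trajectory, as is done for algorithms in \cite{DT}. This term produces the constant $1-\ln2$.

\begin{lemma}\label{key}
Assume $J(0)<\infty$. Let $c>0$ and $b\geq0$ be locally absolutely continuous on $[t_0,\infty[$, $t_0>0$, and put $m=b+c$. Suppose that $c\to\infty$, that $m\geq\Gamma^2$, that $b/P$ is integrable, and that for some integrable $\varepsilon\geq0$, almost everywhere,
\begin{align}
c'&\leq\Gamma+\varepsilon c,\label{H1}\\
b'&\leq b/v,\label{H2}\\
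\tfrac12m'+\Gamma+b/v&\leq\gamma m+\varepsilon m.\label{H3}
\end{align}
Then {\rm(C)} holds and $\E=O(1/c)$. If moreover $b=0$, $c'\geq0$ and $\frac12c'+\Gamma\leq(1-\kappa)\gamma c$ for some $\kappa>0$, then $\E=o(1/c)$.
\end{lemma}

\begin{proof}
Let $u$ be a solution and $z\in\arg\min\phi$. Put $g=Au+f(u)$, $\Phi=\phi(u)-\min\phi$ and $k=|u'|^2$. Since $\E'=-\gamma k$, the function $k$ is bounded. By convexity, the functions $\delta_z=\langle g,u-z\rangle-\Phi$ and
\[
I(t)=\frac1{P(t)}\int_0^tp(s)\big[\Phi(t)-\Phi(s)-\langle g(s),u(t)-u(s)\rangle\big]ds
\]
are nonnegative. From $\int_0^tpg=u'(0)-p(t)u'(t)$ we get
\[
(PI)'=P\Phi'+pk-\langle u'(0),u'\rangle .
\]
We also have $\frac12k'=-\gamma k-\Phi'$ and, as $\xi'=-\Gamma g$,
\[
\big(\tfrac12|\xi-z|^2\big)'=-\Gamma(\delta_z+\Phi)-\Gamma^2\Phi' .
\]
Consider the sum of nonnegative terms
\[
L=\tfrac12|\xi-z|^2+\tfrac12(m-\Gamma^2)k+c\,\Phi+b\,I .
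\]
In its derivative the terms in $\Phi'$ cancel, and \eqref{id} gives
\begin{equation}\label{Lp}
\begin{split}
L'={}&-\Gamma\delta_z+(c'-\Gamma)\Phi+\Big(\frac{m'}2+\Gamma+\frac bv-\gamma m\Big)k\\
&+\Big(b'-\frac bv\Big)I-\frac bP\langle u'(0),u'\rangle .
\end{split}
\end{equation}
Let $M(t)$ be the larger of $\frac12|u(t_0)-z|^2$ and $\max_{[t_0,t]}L$. By \eqref{avg}, $|u-z|^2\leq2M$, whence $\Gamma^2k=|\xi-u|^2\leq8M$ and $c\Phi+mk\leq10M$. Therefore
\[
L'+\Gamma\delta_z\leq10\,\varepsilon M+Cb/P .
\]
By Gronwall's lemma, $M$ is bounded. It follows that $u$ is bounded in $H$, that $\E=O(1/c)$, and that $\Gamma\delta_z$ is integrable.

Since $F$ has a continuous affine minorant and $\Phi$ is bounded, \eqref{coer} shows that $u$ is bounded in $V$. Its weak cluster points minimize $\phi$, because $\Phi\to0$. Let $z_1,z_2$ be two of them. The derivative $\langle\xi,z_1-z_2\rangle'=\Gamma(\delta_{z_1}-\delta_{z_2})$ is integrable, so $\langle\xi,z_1-z_2\rangle$ has a limit. By \eqref{avg}, so has $\langle u,z_1-z_2\rangle$. Hence $\langle z_1,z_1-z_2\rangle=\langle z_2,z_1-z_2\rangle$, that is $z_1=z_2$.

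Under the additional hypotheses, \eqref{Lp} shows that $\gamma ck$ is integrable. Then $c(t)\E(t)=c(t)\int_t^\infty\gamma k\leq\int_t^\infty\gamma ck\to0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{general} (i):} Suppose that $\gamma^2W\geq q\geq q_1$ for large $t$. Then $W'\leq1/\gamma\leq\sqrt{W/q}$, so
\[
\gamma\sqrt W-(\sqrt W)'\geq\sqrt q-\frac1{2\sqrt q}\geq1 .
\]
By \eqref{comp}, $\Gamma^2\leq W$. Since $\gamma(s)\leq\bar\gamma(t)$ for $s\geq t$, we have $W'=1/\bar\gamma\leq\Gamma$. Finally
\[
\tfrac12W'+\Gamma\leq\Big(\frac1{2q}+\frac1{\sqrt q}\Big)\gamma W .
\]
The factor in parentheses equals $1$ for $q=q_1$, and is smaller for $q>q_1$. Lemma \ref{key} applies with $c=W$ and $b=\varepsilon=0$.\qed\medskip

\noindent\textbf{Proof of Theorem \ref{power} (sufficiency):} In case (a), apply Theorem \ref{general} (i) with $\bar\gamma=K_2t^{-\beta}$. In case (b), apply it with $\bar\gamma=\gamma$. Indeed $Q\to\infty$, because either $\gamma$ has a positive limit or $W(t)/t\to\infty$.

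We turn to case (c), and work with $t$ large throughout. Put
\[
\theta=\frac{1-\alpha}4,\qquad\eta=t^{-\theta},\qquad\ell=(1+\eta)\frac{t^\alpha}{K_1},\qquad x=\frac v\ell .
\]
We have $\gamma\ell\geq1+\eta$ and $0\leq\ell'\leq C\eta^4$. Thus $\Sigma:=\gamma\ell-1-\ell'\geq0$, and \eqref{comp} and \eqref{mono} give
\begin{equation}\label{vp}
\Gamma\leq\ell,\qquad0<x<1,\qquad0\leq v'\leq1-(1+\eta)x .
\end{equation}
In $v(t)=\int_0^t\exp(-\int_s^t\gamma)\,ds$, keep only the interval $[t-t^\alpha,t]$, on which $\gamma\leq K_2(t-t^\alpha)^{-\beta}$. This yields $v\geq(1-\eta)t^\beta/K_2$. Condition (c) gives $(q_0\ell^2)'\leq(1+\eta)^2t^\beta/K_2$. Hence
\begin{equation}\label{ql}
(q_0\ell^2)'\leq v+C\eta t^\beta .
\end{equation}
Let $h(x)=-x-\ln(1-x)$, so that $h'(x)=x/(1-x)$ and $2h\leq xh'$. Define
\[
\lambda(x)=\frac{q_0+h(x)}x\ \text{ for }x\leq\tfrac12,\qquad\lambda(x)=1\ \text{ for }x\geq\tfrac12 .
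\]
The value $q_0=1-\ln2$ makes $\lambda$ continuous. The increasing function $xh'-h-q_0$ vanishes at $\frac12$, so $\lambda'\leq0$ and $\lambda\geq1$. We choose
\[
\Lambda=\ell\lambda(x),\qquad m=\Lambda^2,\qquad b=(\Lambda-\Gamma)v+\Lambda(\Lambda-2v)_+,\qquad c=m-b .
\]
These functions are locally absolutely continuous, $b\geq0$ and $m\geq\Gamma^2$. As $b$ grows at most polynomially and $P$ grows faster than any power, $b/P$ is integrable. We check \eqref{H1}--\eqref{H3} almost everywhere on two sets.

\emph{The set $x\leq\frac12$.} Here $r:=v/\Lambda\leq\frac12$, and $c=N+\Gamma v$, where $N=\Lambda v=\ell^2(q_0+h(x))$. Using $2h\leq xh'$, we find
\[
N'\leq(q_0\ell^2)'+\frac{vv'}{1-x}.
\]
If $x\geq\eta$, then \eqref{vp} gives $N'\leq C\eta^4\ell+v-\eta^3\ell\leq v$. If $x\leq\eta$, then \eqref{ql} gives $N'\leq v+C\eta t^\beta+2\eta^2\ell^2v'/v$. Since $N\geq q_0\ell^2\geq t^{1+\beta}/C$, in both cases
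\[
N'\leq v+\varepsilon N,\qquad\text{where}\quad\varepsilon=C\Big(\frac\eta t+\eta^2\frac{v'}v\Big).
\]
This $\varepsilon$ is integrable, because $v'\geq0$ and $\eta^2\leq v^{-2\theta}$. Now \eqref{H1} and \eqref{H3} follow from the identities
\[
c'-\Gamma=N'-v,\qquad\tfrac12m'+\Gamma+\frac bv-\gamma m=\frac\Lambda v(N'-v).
\]
Next,
\[
b'-\frac bv=(2\Lambda-v)\Lambda'-\Lambda v'-\frac{\Lambda^2}v(1-r-r^2).
\]
Since $\lambda'\leq0\leq v'$, we have
\[
\Lambda'\leq\ell'(\lambda-x\lambda')=\ell'(2\lambda-h')\leq2\ell'\Lambda/v .
\]
Thus $b'-b/v\leq(4\ell'-\frac14)\Lambda^2/v\leq0$, which is \eqref{H2}.

\emph{The set $x\geq\frac12$.} Here $m=\ell^2$ and $b=(\ell-\Gamma)v$. By \eqref{id},
\[
b'-\frac bv=-\Sigma v\leq0,\qquad\tfrac12m'+\Gamma+\frac bv-\gamma m=-\Sigma\ell\leq0 .
\]
As $\gamma v\leq1$, we have $\Sigma v\leq\ell-v\leq\ell/2$. Hence $c'=\Gamma+2\ell\ell'-\ell+\Sigma v\leq\Gamma$. Also $c\geq\ell^2-(\ell-v)v\geq\frac34\ell^2$.

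On both sets $c\geq q_0\ell^2$. Lemma \ref{key} gives (C) and $\E=O(t^{-1-\beta})$.\qed\medskip

\noindent\textbf{Proof of Theorem \ref{test} (sufficiency):} If $3/t-\gamma$ is integrable at infinity, then $p\asymp t^3$, and $t/2\leq\Gamma\leq Ct$ for large $t$. Take $b=0$ and $c=\Gamma^2$. Then \eqref{H3} holds by \eqref{id}, and
\[
c'=\Gamma+\Gamma(2\gamma\Gamma-3)\leq\Gamma+\varepsilon c,\qquad\text{where}\quad\varepsilon=\frac6t\Big(\frac{2\Gamma}t-1\Big)\geq0 .
\]
The identity $\varepsilon/6=(\Gamma/t)'+(3/t-\gamma)\Gamma/t$ shows that $\varepsilon$ is integrable. So Lemma \ref{key} applies.\qed

\section{Proof of the non-convergence statements}

If $J(0)=\infty$, then $u=\int_0^t1/p$ is an unbounded solution for $\phi=0$ (compare \cite{CEG}). We therefore assume $J(0)<\infty$, and put
\[
D(t)=1+\int_0^tv,\qquad G(t)=1+\int_0^t\Gamma=D+\Gamma v .
\]
A unit force acting from rest until time $T$ moves a particle by $D(T)-1$, and the particle then coasts to a total distance $G(T)-1$. When $G/D>2$, it overshoots the foot of a slope by more than its initial distance. Our examples repeat this effect.

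We record that $D\to\infty$, since $\gamma$ is bounded. We have $v/D\to0$, since $v'\leq1$ implies $D\geq v^2/2$. We also have $D/P\to0$, by dominated convergence in $P(t)^{-1}\int_0^tP/p$.

\begin{lemma}\label{QG}
Let $\gamma$ be positive and decreasing. If $\liminf Q<q_0$, then $\limsup G/D>2$. If $\liminf Q=0$, then $\limsup G/D=\infty$.
\end{lemma}

\begin{proof}
Let $q=\liminf Q$ and $0<x<1$. Let $T\to\infty$ along a sequence with $Q(T)\to q$. Then $l=1/\gamma(T)\to\infty$, and \eqref{mono} gives $D(T)\leq(q+o(1))l^2$. On $[T,\infty[$ we have $\Gamma\geq l$ and $v'\geq1-v/l$. At the first time $T'\geq T$ where $v\geq xl$,
\[
D(T')-D(T)\leq\int_0^{xl}\frac{s\,ds}{1-s/l}=l^2h(x).
\]
Hence $\limsup G/D\geq1+x/(q+h(x))$. Take $x=\frac12$ for the first assertion, and $x\to0$ for the second.
\end{proof}

We now build explicit solutions in $\ell^2$. Consider times $0=T_0<T_1<\cdots$ tending to infinity, and widths $0\leq w_n<T_n-T_{n-1}$. Let $\chi_n$ equal $1$ on $[0,T_n-w_n]$, vanish after $T_n$, and be affine in between. Put $\chi_0=0$. Define $D_n$ by
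\[
D_n''+\gamma D_n'=\chi_n,\qquad D_n(0)=1,\qquad D_n'(0)=0 .
\]
By \eqref{avg}, $D_n$ tends to $G_n:=1+\int_0^\infty\Gamma\chi_n$. Set $\omega_n=D_n/G_n$ and $\Delta_n=\omega_{n-1}-\omega_n$.

In the variable $-J(t)$, a function $y$ is convex where $y''+\gamma y'\geq0$, and concave where $y''+\gamma y'\leq0$. We use these two words in that sense. We have $\Delta_n(0)>0$, $\Delta_n'(0)=0$ and $\Delta_n(\infty)=0$, and $\Delta_n$ is first convex, then concave. Therefore $\Delta_n>0$, and we may define
\[
\theta_n=\sqrt{\frac{\Delta_n(T_n)}{\Delta_{n+1}(T_n)}},\qquad R_n=\theta_1\cdots\theta_{n-1},\qquad y_n=\Delta_n-\theta_n^2\Delta_{n+1},
\]
with $R_1=1$. Then $y_n'(0)=y_n(T_n)=y_n(\infty)=0$, and
\begin{equation}\label{yn}
y_n''+\gamma y_n'=\frac{\chi_{n-1}}{G_{n-1}}-(1+\theta_n^2)\frac{\chi_n}{G_n}+\theta_n^2\frac{\chi_{n+1}}{G_{n+1}} .
\end{equation}

\begin{lemma}\label{chain}
Assume that $\sum(G_n-G_{n-1})^{-1}<\infty$ and that, for all $n\geq1$,
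\begin{equation}\label{Mn}
w_n>0,\qquad y_n'<0\ \text{ on }[T_n-w_n,T_n],\qquad y_n(T_n-w_n)<y_n(0).
\end{equation}
Then $u=(R_n\Delta_n)_{n\geq1}$ solves {\rm(E)} in $V=H=\ell^2$, with $A=0$, for some convex $C^1$ function $F\geq0=F(0)$. The gradient of $F$ is Lipschitz if the numbers
\[
L_n=\max_{[T_n-w_n,T_n]}\frac{1+\theta_n^2}{w_nG_n|y_n'|}
\]
are bounded.
\end{lemma}

\begin{proof}
On $[0,T_n-w_n]$, the right side of \eqref{yn} is nonincreasing. So $y_n$ is first nondecreasing and then concave there, and \eqref{Mn} gives $y_n\geq y_n(T_n-w_n)$ on that interval. After $T_n$, the function $y_n$ is convex with zero end values, hence nonpositive. Consequently there is a convex $C^1$ function $\psi_n:\R\to\R$, vanishing on $]-\infty,0]$, such that $0\leq\psi_n'\leq R_n/G_n$ and
\[
\psi_n'(R_ny_n(t))=R_n\chi_n(t)/G_n\qquad\text{for all }t\geq0 .
\]
Indeed, this formula defines $\psi_n'$ as an increasing function on $[0,R_ny_n(T_n-w_n)]$, and we extend it by constants. Put
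\[
F(x)=\sum_{n\geq1}\psi_n(x_n-\theta_nx_{n+1}),\qquad x\in\ell^2 .
\]
Since $y_n(0)>0$, the sequence $R_n^2\Delta_n(0)$ decreases, so it is at most $1$. As $\Delta_n(0)=1/G_{n-1}-1/G_n$, we obtain
\[
\sum_n\frac{R_n^2}{G_{n-1}^2}\leq\sum_n\Big(\frac1{G_{n-1}}+\frac1{G_n-G_{n-1}}\Big)<\infty .
\]
The gradient of the $n$-th term of $F$ has two nonzero coordinates, bounded by $R_n/G_n$ and $R_{n+1}/G_n$. Hence the series of gradients converges uniformly, and $F$ is convex and $C^1$.

We have $u(0)\in\ell^2$, and on a bounded interval $u_n=u_n(0)D$ for all large $n$. Thus $u\in W^{2,\infty}_{loc}(\R^+,\ell^2)$. Since $u_n-\theta_nu_{n+1}=R_ny_n$,
\[
\partial_nF(u)=R_n\Big(\frac{\chi_n}{G_n}-\frac{\chi_{n-1}}{G_{n-1}}\Big)=-u_n''-\gamma u_n' .
\]
Finally, the gradient of the $n$-th term is $L_n$-Lipschitz, and terms of the same parity involve disjoint coordinates. So $\nabla F$ has Lipschitz constant at most $2\sup L_n$.
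\end{proof}

\begin{lemma}\label{sparse}
If $\limsup G/D>2$, then {\rm(E)} has an unbounded solution in $\ell^2$, with $A=0$ and $\nabla F$ Lipschitz.
\end{lemma}

\begin{proof}
Take $w_n=1$. Since $D'/D\to0$, there are $\kappa>0$ and arbitrarily large $T$ with $G(T-1)\geq(2+\kappa)D(T)$. Suppose that $T_1,\dots,T_{n-1}$ are chosen, and let $T_n=T\to\infty$ through such values.

For the moment, replace $\omega_{n+1}$ by $0$ in the definitions of $\theta_n$ and $y_n$. Then
\[
1+\theta_n^2=\frac{\omega_{n-1}(T)}{\omega_n(T)},\qquad y_n=\omega_{n-1}-\omega_{n-1}(T)\frac{D_n}{D_n(T)},
\]
where $\omega_{n-1}(T)\to1$ and $\omega_n(T)\leq1/(2+\kappa)$. On $[T-1,T]$, the function $p\omega_{n-1}'$ is a constant independent of $T$, while $pD_n'\geq P(T-1)$ and $D_n(T)=o(P(T-1))$. Hence, uniformly on this interval,
\[
-y_n'=(1+o(1))\frac{D_n'}{D_n(T)},\qquad\frac1C\leq\frac{P(T-1)}{p(T)}\leq D_n'\leq v,
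\]
where $C$ depends only on $\sup\gamma$. It follows that $y_n(T-1)\to0$, whereas $y_n(0)\to1/G_{n-1}$. We can thus fix $T_n$ so that \eqref{Mn} holds and
\[
L_n<2C,\qquad\theta_n^2>1+\frac\kappa2,\qquad\Delta_n(T_n)>\frac12,\qquad G_n-G_{n-1}>2^n .
\]
As $T_{n+1}\to\infty$, $\omega_{n+1}$ tends to $0$ in $C^1([0,T_n])$. So all these strict inequalities persist for the true $\theta_n$ and $y_n$, provided that $T_{n+1}$ is chosen large enough at the next step. Lemma \ref{chain} gives a solution with $|u(T_n)|\geq R_n/2\to\infty$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{general} (ii):} Combine Lemmas \ref{QG} and \ref{sparse}.\qed\medskip

\noindent\textbf{Proof of Theorem \ref{power} (necessity):} Let $0<\beta<\alpha$, $\gamma_1=K_1t^{-\alpha}$ and $\gamma_2=K_2t^{-\beta}$. Starting from a large $T_1$, we set $\gamma=\gamma_1(T_1)$ on $[0,T_1]$, and then
\[
\gamma(t)=\begin{cases}\min(\gamma_1(T_n),\gamma_2(t))&\text{on }[T_n,T_{n+1}-1],\\(T_{n+1}-t)\gamma_2(t)+(t-T_{n+1}+1)\gamma_1(t)&\text{on }[T_{n+1}-1,T_{n+1}].\end{cases}
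\]
We take $T_{n+1}$ so large that $\gamma_2(T_{n+1}-1)\leq\gamma_1(T_n)$ and
\[
\int_0^{T_{n+1}}\frac{ds}{\gamma}\leq\Big(1+\frac1n\Big)\int_0^{T_{n+1}}\frac{ds}{\gamma_2}.
\]
This $\gamma$ is Lipschitz and decreasing, it satisfies \eqref{env}, and
\begin{equation}\label{Qlim}
\liminf_{t\to\infty}Q(t)=\lim_{t\to\infty}\frac{K_1^2}{(1+\beta)K_2}\,t^{1+\beta-2\alpha}.
\end{equation}
If (a), (b) and (c) all fail and $\beta>0$, then $\beta<\alpha$ and this limit is less than $q_0$. So Theorem \ref{general} (ii) applies. If they fail and $\beta=0$, then $\alpha>\frac12$, and we first replace $\beta$ by a number in $]0,2\alpha-1[$.\qed\medskip

\noindent\textbf{Proof of Theorem \ref{test} (necessity):} Assume that the integral diverges. By Lemma \ref{sparse}, we may suppose that $G/D$ is bounded. For large $t$ we have $t/5\leq v\leq t$, $\Gamma\geq t/2$ and $\Gamma v\leq CD$. Hence $v\asymp\Gamma\asymp t$ and $D\asymp G\asymp t^2$, the derivatives $v'$ and $\Gamma'$ are bounded, and
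\[
DJ\asymp t^3/p\to\infty .
\]

Take $T_n=n^2$ and, to begin with, $w_n=0$ for all $n$. Then $G_n=G(T_n)$ and $G_n-G_{n-1}\asymp n^3$. For $j\geq2$ we have $\Delta_j=\Delta_j(0)D$ on $[0,T_{j-1}]$.

Put $Z_n=R_n^2\Delta_n(T_n)=R_{n+1}^2\Delta_{n+1}(T_n)$ and $\tau=T_{n+1}-T_n$. On $[T_n,T_{n+1}]$ we have $\Delta_{n+1}''+\gamma\Delta_{n+1}'=-1/G_{n+1}$, and $p$ varies by a factor $1+O(1/n)$. At the point $T_n$,
\[
\frac{\Delta_{n+1}'}{\Delta_{n+1}}=\frac vD,\qquad G_{n+1}\Delta_{n+1}=\frac{\tau\Gamma D}G\big(1+O(1/n)\big).
\]
Integrating twice and using $G=D+\Gamma v$, we obtain, with all functions evaluated at $T_n$,
\[
\frac{Z_{n+1}}{Z_n}=1+\frac{\tau v}D-\frac{\tau G}{2\Gamma D}+O(n^{-2})=1+\frac\tau2\Big(\frac vD-\frac1\Gamma\Big)+O(n^{-2}).
\]
Now $v/D-1/\Gamma=(\ln(DJ))'$ is $O(1/t)$, and its derivative is $O(t^{-2})$. Summing logarithms, we find $Z_n\asymp\sqrt{D(T_n)J(T_n)}\to\infty$. Since $R_j^2\Delta_j(0)=Z_{j-1}/D(T_{j-1})$, it follows that
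\begin{equation}\label{big}
\sum_{j=n+1}^{2n}R_j^2\Delta_j(T_n)^2\geq\frac{D(T_n)^2}{D(T_{2n})}\Big(\frac1{G_n}-\frac1{G_{2n}}\Big)\inf_{j\geq n}Z_j\longrightarrow\infty .
\end{equation}

It remains to pass to positive widths. For zero widths, the right side of \eqref{yn} is nonincreasing on $[0,T_n]$, negative on $]T_{n-1},T_n[$, and at most $y_n(0)$ at the origin. If $y_n(0)\leq0$, we would get $y_n(T_n)<0$, which is false. So $y_n(0)>0$. Since $y_n$ is nondecreasing, then concave, and vanishes at $T_n$, we also have $y_n'(T_n)<0$.

The functions $y_n$ and $\Delta_n$ depend continuously, in $C^1([0,T_n])$, on the three widths $w_{n-1},w_n,w_{n+1}$. We can therefore choose all the widths positive and so small that:
\begin{itemize}
\item \eqref{Mn} holds for every $n$, and each $G_n$ changes by less than $1$;
\item $\theta_n$ and the values of $\Delta_n$ on $[0,T_n]$ change by factors between $\exp(-2^{-n})$ and $\exp(2^{-n})$.
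\end{itemize}
The left side of \eqref{big} then still tends to infinity, and Lemma \ref{chain} gives an unbounded solution.\qed\medskip

\noindent\textbf{Proof of Theorem \ref{general} (iii):} Choose $\beta>0$, $2\alpha=1+\beta<2$ and $K_1^2=q(1+\beta)K_2$. The damping in \eqref{Qlim} has $\liminf Q=q$, and it has property (C) by Theorem \ref{power} (c). The damping $2q/(1+t)$ satisfies $Q\to q$, and it fails (C) by Theorem \ref{test}.\qed\medskip

\noindent\textbf{Proof of Theorem \ref{scalar}:} The last assertion follows from \eqref{Qlim}. Under the hypotheses of the theorem, $\gamma\to0$, and $\Gamma\leq Ct$ by \eqref{comp}. Lemma \ref{QG} gives $\limsup G/D=\infty$. On the other hand, $\liminf G/D<\rho$ for some finite $\rho$. Otherwise $tD'/D\to\infty$, contrary to $D\leq1+t^2/2$.

Let $x_n=(-1)^n(1+2^{-n})$. We construct convex functions $F_n\geq0$, with Lipschitz derivatives, having two properties: $F_n$ vanishes on a neighborhood of $[-|x_n|,|x_n|]$, and the solution $u_n$ of
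\[
u''+\gamma u'+F_n'(u)=0,\qquad u(0)=2,\quad u'(0)=0,
\]
tends to $x_n$. We start with $F_0(x)=\frac12(|x|-3)_+^2$. We describe the step from $n$ to $n+1$ for even $n$, the odd case being symmetric.

Fix $\delta>0$ such that $F_n(x_n+\delta)=0$, $x^*:=x_n-2\delta>|x_{n+1}|$ and $25\rho\delta<1$. Put $\nu=2^{-n}$ and $\tau=\pi/\nu$. For $\epsilon>0$, let $\psi_\epsilon$ vanish on $]-\infty,x^*]$ and satisfy
\[
\psi_\epsilon'(x)=\min\big(\epsilon,\nu^2(x-x^*)_+\big).
\]
Choose $t_n\geq n$, larger than the previous such times, so that $\gamma\leq1/\tau$ and $|u_n-x_n|<\delta/2$ on $[t_n,\infty[$. On this interval $u_n+\Gamma u_n'=x_n$, by \eqref{avg}.

Let $u^\epsilon$ be the solution, with the same initial data, for the potential $F_n+\psi_\epsilon$ on $[0,t_n]$ and the potential $\psi_\epsilon$ afterwards. Put $\xi^\epsilon=u^\epsilon+\Gamma(u^\epsilon)'$. There is $\epsilon_0\in\,]0,\nu^2\delta/2]$ such that, for $\epsilon\leq\epsilon_0$, we have $\|u^\epsilon-u_n\|_{C^1([0,t_n])}\leq2^{-n}$, and both $u^\epsilon(t_n)$ and $\xi^\epsilon(t_n)$ lie within $\delta/2$ of $x_n$.

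Let $s_\epsilon$ be the first time after $t_n$ at which $u^\epsilon=x^*+\epsilon/\nu^2$. The force is constant on $[t_n,s_\epsilon]$. So \eqref{avg}, applied to $u^\epsilon+\epsilon D$, gives on this interval
\begin{equation}\label{two}
x_n-\frac\delta2-\epsilon D(t)\leq u^\epsilon(t)\leq x_n+\frac\delta2-\epsilon\big(D(t)-G(t_n)\big).
\end{equation}
In particular $s_\epsilon<\infty$. After $s_\epsilon$, the function $p\,(u^\epsilon)'$ is nonpositive and nonincreasing. As long as $u^\epsilon>x^*$, the function $y=-(u^\epsilon)'/(u^\epsilon-x^*)\geq0$ satisfies
\[
y'=y^2-\gamma y+\nu^2\geq\tfrac12(y^2+\nu^2).
\]
Hence $u^\epsilon$ crosses $x^*$ with negative velocity no later than $s_\epsilon+\tau$, and then moves freely. Its limit $X(\epsilon)$ equals $\xi^\epsilon(t)$ for any $t$ after the crossing. So $X$ is continuous on $]0,\epsilon_0]$.

Take first a large $T$ with $G(T)\leq\rho D(T)$, and $\epsilon=6\delta/D(T)$. By \eqref{two}, $s_\epsilon\leq T$. Since $\Gamma'\leq\Gamma/\tau$ after $t_n$, we have $G(T+\tau)\leq4G(T)$. Therefore
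\[
X(\epsilon)\geq x_n-\frac\delta2-\epsilon G(T+\tau)\geq x_n-25\rho\delta>0 .
\]
Take next a large $T$ with $G(T)/D(T)$ very large, and $\epsilon=\delta/(2D(T))$. By \eqref{two}, $s_\epsilon\geq T$. Therefore
\[
X(\epsilon)\leq x_n+\frac\delta2-\epsilon\big(G(T)-G(t_n)\big)<x_{n+1}.
\]
Thus $X(\epsilon)=x_{n+1}$ for some $\epsilon\leq\epsilon_0$. For this value, $\xi^\epsilon$ decreases to $x_{n+1}$ on $[t_n,\infty[$. By \eqref{avg}, $u^\epsilon$ stays in $[x_{n+1},x_n+\delta/2]$, where $F_n'=0$. So $F_{n+1}=F_n+\psi_\epsilon$ and $u_{n+1}=u^\epsilon$ complete the step.

The function $F_{n+1}'-F_n'$ is bounded by $4^{-n}$ and is $4^{-n}$-Lipschitz. Hence $F=\lim F_n\geq F_0$ is convex and coercive, with Lipschitz derivative. The $u_n$ converge in $C^1_{loc}$ to a solution $u$ for this potential, and $u(t_n)-x_n\to0$. Finally $u$ is bounded, because its energy decreases.\qed

\begin{remark}\label{rate}
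For a positive decreasing $\gamma$, the rate $o(1/W)$ with $W=\int_0^t1/\gamma$ cannot be improved. Given a positive function $\kappa(t)\to0$, choose $T_n\to\infty$ with $\kappa(T_n)\leq8^{-n}$. On $\ell^2$, take $F(x)=\sum\psi_n(x_n)$, where $\psi_n(0)=0$, $\psi_n'(s)=\min(\epsilon_n,2s_+)$ and $\epsilon_n=2^{-n-1}/D(T_n)$. Start from rest at $(2^{-n})_{n\geq1}$. Then $u_n=2^{-n}-\epsilon_n(D-1)\geq2^{-n-1}$ on $[0,T_n]$, so $\E(T_n)\geq4^{-n}/(8D(T_n))$. Since $D\leq1+W$, we get $\limsup\E W/\kappa=\infty$.
\end{remark}

\begin{remark}
For $\gamma=K/(1+t)$ with $1<K<3$, we have $G/D\to(K+1)/(K-1)>2$. So Lemma \ref{sparse} gives unbounded solutions for a potential with Lipschitz gradient. The existence of such potentials for $2<K<3$ is raised in \cite[Remark 3.2]{Mo}. Our examples are in $\ell^2$, while those of \cite{Mo} are in the plane.
\end{remark}

\end{document}
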